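\documentclass[prl,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Unlimited multistability between different dissipative solitons in a nonlinear interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A round and a triangular soliton are known to coexist in a nonlinear optical interferometer. We prove that the equations of this device support any prescribed number of different solitons at the same parameter values. For all $M$ and $N$ there is an open set of parameters with $N$ round solitons and $N$ solitons of each polygonal symmetry of order $2,\dots,M$. All are nonlinearly stable, lie on the same background, and occupy a single resolution cell of the feedback loop. The proof is analytic and applies to a large saturation phase, with weak diffraction and diffusion. It also shows that no modulational instability is needed for the coexistence.
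\end{abstract}

\maketitle

Many driven media can hold a patch of excitation at rest on a uniform background. Such localized structures (LS) occur in vibrated sand, in convection, in chemical reactors and in optics~\cite{Reviews}. A basic question about any such medium is how many different LS it can sustain under one set of conditions.

In optics the question has a practical side, because dissipative solitons can serve as memory pixels~\cite{Pixels}. With one kind of soliton a pixel holds one bit. Bortolozzo, Pastur, Ramazza, Tlidi and Kozyreff~\cite{BPRTK} found, in experiments and simulations, that a round and a triangular soliton coexist in a Liquid Crystal Light Valve (LCLV) with feedback. This raises the content of a pixel to $\log_23$ bits. They related the two solitons to two modulational instabilities, and left open the conditions under which such coexistence occurs.

In this paper we prove that, in the same model, neither the number of coexisting stable solitons nor the number of their symmetry types has an upper bound. The solitons do not grow in size as their number increases. Each has a dark ring, along which the phase locks at many points to independently chosen multiples of $2\pi$.

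Several related kinds of multistability are known. In the LCLV, triangular solitons carry phase singularities~\cite{Singular}, and multistable polygonal states have been produced by adding a boundary to the loop~\cite{Ayoub}. In Kerr resonators, the $2\pi$ periodicity behind Ikeda's multistability~\cite{Ikeda} lets solitons of adjacent resonances coexist~\cite{Super}. Clusters and patches give large families of states, whose size grows with the number of peaks~\cite{Clusters}. For the planar Swift--Hohenberg equation, dihedral LS have been constructed in angular truncations~\cite{Hill}. Computer-assisted proofs for that equation give the existence of particular nonradial LS~\cite{CAP}, the stability of a particular one~\cite{Cadiot}, and the coexistence of two hexagonal patches~\cite{Xie}. We know of no earlier proof, for a homogeneous isotropic medium, that arbitrarily many stable solitons of different symmetries and of the same size coexist.

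The phase $\varphi$ imposed by the valve obeys~\cite{Neubecker,BPRTK}
\begin{gather}
\tau\partial_t\varphi=-(\varphi-\varphi_0)+l_d^2\nabla^2\varphi
+s\big(1-e^{-\alpha I_{fb}/s}\big),\label{m1}\\
I_{fb}=I_0\big|e^{il\nabla^2/2k_0}P\,(Be^{i\varphi}+1-B)\big|^2 .\label{m2}
\end{gather}
Here $s=\varphi_{sat}$ is the saturation phase, $\alpha I_0$ the pump, $\varphi_0$ the open loop phase and $B\in(0,1)$ the weight of the modulated field. The diffusion length is $l_d$, the propagation length is $l$, and $k_0$ is the optical wavenumber. The filter $P$, written as a sinc convolution in~\cite{BPRTK}, is taken to be a circular aperture: it removes the Fourier components with $|q|>q_B$ and keeps the others.

We use units with $\tau=q_B=1$ and polar coordinates $(r,\theta)$. The kernel of $P$ is then $K=J_1(r)/(2\pi r)$. There are six parameters: $s$, $\alpha I_0$, $B$, $\varphi_0$, $a=lq_B^2/2k_0$ and $D=(q_Bl_d)^2$.

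Let $\varphi_\infty$ be a uniform steady state, with feedback intensity $I_\infty$. By a soliton we mean a steady state with $0\neq\varphi-\varphi_\infty\in H^2(\mathbb R^2)$. We call it stable if every solution starting close to it in $H^2$ stays close and converges exponentially to a translated and rotated copy of it. No symmetry is required of the perturbation. Two solitons are different if no isometry of the plane maps one to the other. The group generated by $\theta\mapsto-\theta$ and $\theta\mapsto\theta+2\pi/m$ is denoted $\mathbb D_m$.

To label the solitons, fix integers $n\ge2$ and $N\ge1$, and put $\theta_j=\pi j/n$ for $j\in\mathbb Z_{2n}$. Let $V$ be the space of real trigonometric polynomials of degree at most $n$ with no term in $\sin n\theta$. A polynomial of degree at most $n$ that vanishes at all $\theta_j$ is a multiple of $\sin n\theta$. Since $\dim V=2n$, each word $k=(k_j)$ with letters in $\{0,\dots,N\}$ defines a unique $\xi_k\in V$ with $\xi_k(\theta_j)=2\pi k_j$.

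We call a word admissible if $k_{-j}=k_j=k_{j+2n/m}$ for some divisor $m\ge2$ of $n$. Then $\xi_k$ is $\mathbb D_m$ invariant. The labels are the finitely many profiles
\begin{equation}
\begin{aligned}
\Psi&=2\pi,\ 4\pi,\ \dots,\ 2\pi N, &&\text{(round)}\\
\Psi&=A\cos n\theta+\xi_k(\theta), &&\text{($k$ admissible).}
\end{aligned}\label{labels}
\end{equation}

{\bf Theorem.} {\it Let $n\ge2$, $N\ge1$ and $\nu>0$. There are constants $A,b>0$ and a nonempty open set of the six parameters, with $D>0$ and containing points with $a=0$, on which the following holds. Equations (\ref{m1}) and (\ref{m2}) have a stable uniform state and, on this background, a stable soliton for every profile (\ref{labels}). The soliton is radial for a round profile and $\mathbb D_m$ invariant for a $\mathbb D_m$ invariant word. It satisfies
\begin{gather}
\big|\min_{r\ge0}\varphi(r,\theta)-\varphi_0-b^2-\Psi(\theta)\big|<\nu ,\label{read}\\
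\big|I_{fb}/I_\infty-\big(1-2J_1(r)/r\big)^2\big|<\nu ,\label{size}
\end{gather}
and $|\varphi-\varphi_\infty|<\nu$ for $r\ge\nu$.}

Equation (\ref{size}) says that each soliton appears in the feedback beam as one dark Airy spot. Equation (\ref{read}) tells the solitons apart.

In particular, given $M\ge2$, take $n=M!$ and $\nu<\pi/2n$. For $2\le m\le M$ and $1\le \ell\le N$, let $k_j=\ell$ when $2n/m$ divides $j$, and $k_j=0$ otherwise. Then
\[
\xi_k=\frac{\pi\ell m}{n}\Big[1+2\sum_{0<j<n,\ m|j}\cos j\theta+\cos n\theta\Big].
\]
The symmetry group of a soliton is compact, so it fixes a point, which here must be the origin. By (\ref{read}), the $m$th harmonic of $\min_r\varphi$ is nonzero. The group is therefore exactly $\mathbb D_m$. Different values of $\ell$ give different angular means of $\min_r\varphi$.

Hence {\it $N$ round solitons coexist with $N$ solitons of each symmetry $\mathbb D_2,\dots,\mathbb D_M$, all different and all stable}. Counted as in~\cite{BPRTK}, a pixel of fixed size holds at least $\log_2(MN+1)$ bits.

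We now prove the theorem, which also explains the origin of these structures. We construct a stable dark annulus, derive an equation for the phase on its darkest circle, and solve that equation. The constants are chosen in this order: $A$ large, the radius $\epsilon$ of the annulus small, $s$ large, and finally $a$ and $D$ small. As there are finitely many profiles, each choice can be made for all of them at once.

We use the implicit function theorem in the following form, which we call continuation. Suppose a family of $C^1$ maps converges in $C^1$ near a zero of the limit map, and the derivative at that zero is invertible. Then the maps eventually have zeros converging to it, and their derivatives at these zeros converge in norm. Below, ``symmetric'' means radial for a round profile and $\mathbb D_m$ invariant otherwise.

Put $v=\varphi_0+s-\varphi$ and $\mu=\alpha I_0B^2/s$. The model becomes
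\begin{equation}
\begin{gathered}
\partial_tv=D\nabla^2v-v+se^{-\mu|E|^2},\\
E=d+e^{ia\nabla^2}P\big(e^{-iv}-e^{-iv_\infty}\big),
\end{gathered}\label{v}
\end{equation}
where $I_{fb}=I_0B^2|E|^2$ and the background satisfies
\[
v_\infty=se^{-\mu|d|^2},\quad d=e^{-iv_\infty}+(B^{-1}-1)e^{-i(\varphi_0+s)} .
\]
Any $s,\mu>0$ and complex $d$ with $|d|<1$ determine $B\in(0,1)$, $\varphi_0$ modulo $2\pi$, and $\alpha I_0$. This change of parameters is a local diffeomorphism when $\mu v_\infty$ is small, as it will be. We therefore treat $s,\mu,d$ as free.

Let $Y=PL^2(\mathbb R^2;\mathbb C)$, regarded as a real Hilbert space. Its elements vanish at infinity, and each of their derivatives is bounded pointwise by a constant times the $L^2$ norm. For $a=D=0$, steady states correspond to solutions $y=E-d\in Y$ of
\begin{equation}
y=F_s(d,y):=P\big[g(|d+y|^2)-g(|d|^2)\big],\label{fix}
\end{equation}
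where $g(I)=\exp(-ise^{-\mu I})$.

We shall take $\mu=w^{-2}\ln s$ with $w$ fixed. For large $s$, $g$ is close to $1$ when $I>w^2$ and oscillates rapidly when $I<w^2$. This leads us to study first the problem
\begin{equation}
y=G(d,y):=-P\,{\bf 1}_{\{|d+y|<w\}} .\label{sharp}
\end{equation}
It has the form of a neural field equation with a step response, and we treat it by Amari's method of prescribing the threshold crossings~\cite{Amari}.

Let $\Omega=\{\epsilon<r<2\epsilon\}$ and $u=P{\bf 1}_\Omega$. Write $\rho=r^2/4$, so that $\Omega$ is an interval $(\rho_1,\rho_2)$ of length $\Delta=3\epsilon^2/4$. As $\epsilon\to0$,
\begin{equation}
\frac u\Delta\to\frac{2J_1(r)}r=1-\frac\rho2+\frac{\rho^2}{12}-\cdots\quad\text{in }Y .\label{airy}
\end{equation}
The limit has a strict global maximum at the origin. For small $\epsilon$, therefore, $\partial_\rho u<0$ on a fixed disc, and the supremum of $u$ outside that disc is less than $u(2\epsilon)$. Set
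\[
d_0=\tfrac12[u(\epsilon)+u(2\epsilon)],\qquad w=\tfrac12[u(\epsilon)-u(2\epsilon)] .
\]
Then $0<w<d_0<1$, and $E_0=d_0-u$ satisfies $|E_0|<w$ exactly on $\Omega$. Thus $(d_0,-u)$ solves (\ref{sharp}). The field $E_0$ vanishes on a single circle $r=R\in(\epsilon,2\epsilon)$.

A small real change $h$ of the field displaces each edge of $\Omega$ by $-h/|u'|$. An imaginary change does not alter $|E|^2$ to first order. At $(d_0,-u)$ we thus have $\partial G/\partial\,{\rm Im}\,d=0$ and $\partial_yG\,h=T\,{\rm Re}\,h$, with
\[
Th=P\Big[\frac{h\,\delta_{2\epsilon}}{|u'(2\epsilon)|}-\frac{h\,\delta_\epsilon}{|u'(\epsilon)|}\Big].
\]
Here $\delta_r$ is arc length measure on the circle of radius $r$. The operator $T$ is compact and self-adjoint on the real functions in $Y$. With a bar for the angular mean,
\[
(h,Th)=4\pi\Big[\,\overline{h^2}\big/|\partial_\rho u|\,\Big]_{\rho_1}^{\rho_2}.
\]
Now $\overline{h^2}=h(0)^2+\rho\nabla^2(h^2)(0)+\cdots$, with $\rho$ derivatives bounded by $C\|h\|^2$. By (\ref{airy}), $T$ converges in norm as $\epsilon\to0$ to the finite rank operator $T_0$ given by
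\[
(h,T_0h)=16\pi|\nabla h(0)|^2+4\pi\big[4h\nabla^2h+\tfrac23h^2\big](0).
\]

We have $\partial_ih(0)=-(h,\partial_iK)$ and $\|\partial_iK\|^2=1/16\pi$. The first term is therefore the orthogonal projector onto the span of $\partial_1K$ and $\partial_2K$. The second term involves only the radial part of $h$.

For radial $h$, write $h=\int_0^1f(t)J_0(\sqrt t\,r)\,dt$ and $f_i=\int_0^1t^if\,dt$. Then $h(0)=f_0$, $\nabla^2h(0)=-f_1$, and Bessel's inequality gives
\[
\|h\|^2=4\pi\int_0^1f^2dt\ge4\pi\big[f_0^2+12(f_1-f_0/2)^2\big].
\]
It follows that
\[
\|h\|^2-(h,T_0h)\ge4\pi\big[2f_0^2+12(f_1-f_0/3)^2\big].
\]
This is positive unless $f_0=f_1=0$, in which case $T_0h=0$. So $T_0$ has the double eigenvalue $1$, and all its other eigenvalues are smaller.

Differentiating $u=P{\bf 1}_\Omega$ gives $T\partial_iu=\partial_iu$. We conclude that, {\it for small $\epsilon$, the eigenvalue $1$ of $T$ is double, with eigenvectors $\partial_1u$ and $\partial_2u$, and the rest of the spectrum lies below $1$.} In particular $1-T$ is invertible on symmetric functions.

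Equation (\ref{sharp}) misses the light that comes from the dark circle, where the phase $v$ is stationary. We now compute this contribution. Fix $\epsilon$ and $b>0$, and let $s\to\infty$ with
\[
s\equiv b^2-\tfrac{3\pi}4\ ({\rm mod}\ 2\pi),\quad \mu=\frac{\ln s}{w^2},\quad \eta=(s\mu)^{-1/2}.
\]

Choose a smooth radial partition of unity $\chi_1+\chi_2+\chi_3=1$. The function $\chi_1$ equals $1$ near $r=R$ and is supported in a thin annulus. The function $\chi_2$ has compact support in $\{\epsilon/2<r<3\epsilon,\ r\ne R\}$, and $\chi_3$ vanishes near the closure of $\Omega$. For $(d,y)$ in a fixed small neighborhood of $(d_0,-u)$, the field $E=d+y$ then satisfies
\begin{align*}
&|E|<w/2,\quad \partial_r^2|E|^2>0 &&\text{on supp}\,\chi_1,\\
&\partial_r|E|^2\ne0 &&\text{on supp}\,\chi_2,\\
&|E|,|d|\ge w'>w &&\text{on supp}\,\chi_3,
\end{align*}
with uniform margins. Split $F_s=G_s+P[\chi_1g(|E|^2)]$.

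We claim that $G_s\to G$ in $C^2$ on this neighborhood. For $I\ge w'^2$, the function $g-1$ and each of its derivatives are bounded by a negative power of $s$. Hence $\chi_3[g(|E|^2)-g(|d|^2)]\to0$ in $C^2$ as a map into $L^2$, and $g(|d|^2)\to1$ in $C^2$.

For the term with $\chi_2$, test against $h\in Y$ and use $I=|E|^2$ in place of $r$ on each side of the dark circle:
\[
\int\chi_2\,g(|E|^2)\,h^*\,d^2x=\int_0^\infty g(I)X(I)\,dI .
\]
The amplitude $X$ is supported in a fixed compact subset of $(0,\infty)$. It is bounded in $C^1$ by $C\|h\|$, and so are its first two derivatives in $(d,y)$. The substitution $t=se^{-\mu I}$ shows that $g-{\bf 1}_{I>w^2}$ has a primitive that is uniformly $O(1/\mu)$, because $\int_1^te^{-it'}dt'/t'$ is bounded for $t\ge1$ and $\int_0^1|e^{-it}-1|\,dt/t\le1$. One integration by parts thus replaces $g$ by ${\bf 1}_{I>w^2}$, with an error $O(1/\mu)$ in $C^2$. Adding the terms proves the claim.

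Next we solve
\begin{equation}
y_s=G_s(d_s,y_s),\qquad d_s+y_s(R_s)=0,\label{base}
\end{equation}
with ${\rm Re}\,d_s=d_0$. The unknowns are a radial $y_s$ and the real numbers ${\rm Im}\,d_s$ and $R_s$. The limit system has the solution $(-u,0,R)$, with derivative
\[
(h,t,r)\mapsto\big(h-T\,{\rm Re}\,h,\ it+h(R)-u'(R)\,r\big).
\]
This is invertible, so continuation gives $y_s\to-u$, $d_s\to d_0$ and $R_s\to R$.

We now fix the background field, independently of the profile $\Psi$, and rescale the unknown:
\[
d=d_s+i\eta b,\qquad y=y_s+\eta\zeta .
\]
Equation (\ref{fix}) becomes $\zeta=\Phi_s(\zeta):=\eta^{-1}[F_s(d,y)-y_s]$, and $\Phi_s'=\partial_yF_s$. We show that $\Phi_s\to\Phi$ in $C^1$ on bounded subsets of $Y$, where
\begin{equation}
\begin{gathered}
\Phi(\zeta)=T\,{\rm Re}\,\zeta-\Lambda P\big[e^{i(c^2-b^2)}\delta_R\big],\\
c(\theta)=b+{\rm Im}\,\zeta(R,\theta),\qquad\Lambda=\sqrt\pi/|u'(R)| .
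\end{gathered}\label{Phi}
\end{equation}
By (\ref{base}) and the $C^2$ convergence, $\eta^{-1}[G_s(d,y)-y_s]$ tends to $T\,{\rm Re}\,\zeta$ in $C^1$. It remains to treat the term with $\chi_1$.

On each ray, $|E|^2$ is strictly convex on the support of $\chi_1$. With $r=R_s+\eta t$, the second equation in (\ref{base}) gives
\[
E/\eta\to|u'(R)|\,t+ib+\zeta(R,\theta),
\]
together with derivatives in $t$ and $\zeta$, on bounded sets. The minimum $I_*(\theta)$ of $|E|^2$ is therefore attained at $r=R_s+O(\eta)$, and $I_*/\eta^2\to c^2$. Since $\mu\eta^2=1/s$, the quantity $\sigma=se^{-\mu I_*}$ satisfies
\begin{equation}
s-\sigma(\theta)\to c(\theta)^2 ,\label{sigma}
\end{equation}
in $C^1$ with respect to $\zeta$ and uniformly in $\theta$.

By the Morse lemma with parameters, $|E|^2=I_*+p^2$, where $p$ is a smooth increasing function of $r$ that depends smoothly on $(\theta,d,y)$, and $|p|<w/2$. Thus
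\begin{gather*}
\int\chi_1\,g(|E|^2)\,h^*\,d^2x=\int_0^{2\pi}\!\mathcal J\,d\theta,\\
\mathcal J=\int W(p,\theta)\exp\big(-i\sigma e^{-\mu p^2}\big)\,dp ,
\end{gather*}
with $W=\chi_1h^*r\,\partial r/\partial p$. All $p$ derivatives of $W$ are $O(\|h\|)$, and those of $\partial_\zeta W$ are $O(\eta\|h\|)$. Moreover $W(0,\theta)\to Rh^*(R,\theta)/|u'(R)|$, uniformly for $\|h\|\le1$.

Put $t=\sqrt\mu\,p$ and split the integral smoothly between $|t|\le2$ and $|t|\ge1$. In the first part, the phase $-\sigma e^{-t^2}$ has one nondegenerate stationary point. In the second, $e^{-t^2}\ge s^{-1/4}$, so the derivative of the phase exceeds $s^{3/4}$ in modulus. It is also monotone on each side, and integration by parts bounds this part of the $t$ integral by $Cs^{-3/4}\|h\|$. The stationary phase formula~\cite{Stein} for the first part now gives
\[
\mathcal J/\eta=\sqrt\pi\,e^{i(\pi/4-\sigma)}W(0,\theta)+O(s^{-1/4}\|h\|).
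\]

Differentiating in $\sigma$ only multiplies the amplitude by $-ie^{-t^2}$. The same formula therefore holds for $\partial_\sigma\mathcal J/\eta$, with an extra factor $-i$. The term with $\partial_\zeta W$ contributes $O(\eta\|h\|)$ to $\partial_\zeta\mathcal J/\eta$. By (\ref{sigma}) and the choice of $s$, we have $e^{i(\pi/4-\sigma)}\to-e^{i(c^2-b^2)}$. This proves the $C^1$ convergence to (\ref{Phi}).

The imaginary part of the equation $\zeta=\Phi(\zeta)$ is closed. By the addition theorem for $J_0$, the function $P[e^{ij\theta}\delta_R]$ equals $R\kappa_je^{ij\theta}$ on the circle $r=R$, where $\kappa_j=\int_0^1J_j(qR)^2q\,dq$. For $\psi=2b\,{\rm Im}\,\zeta(R,\theta)$ we obtain
\begin{equation}
\psi+\gamma S(\psi)=0,\qquad S(\psi)=\sin\Big(\psi+\frac{\psi^2}{4b^2}\Big),\label{ring}
\end{equation}
where $\gamma$ multiplies the $j$th harmonic by $\gamma_j=2b\Lambda R\kappa_j>0$.

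Conversely, a symmetric solution of (\ref{ring}) gives a symmetric fixed point of $\Phi$. One sets ${\rm Im}\,\zeta=-\Lambda P[S(\psi)\delta_R]$ and finds ${\rm Re}\,\zeta$ by inverting $1-T$.

We choose $b$ so that $\gamma_n=1/R$. For $j\ge0$,
\[
\kappa_j\le\frac{(R/2)^{2j}}{(j!)^2(2j+2)},
\]
with asymptotic equality as $R\to0$. Also $|u'(R)|\simeq\Delta R/4$ is of order $R^3$, so $b$ is of order $R^{1-2n}$. As $\epsilon\to0$, therefore,
\begin{equation}
b\to\infty,\quad\max_{|j|\le n}\gamma_j^{-1}=O(R),\quad\sup_{|j|>n}\gamma_j=O(R).\label{gains}
\end{equation}
Let $\Pi$ project onto the harmonics $|j|\le n$. Equation (\ref{ring}) is equivalent to
\[
\Pi[\gamma^{-1}\psi+S(\psi)]=0,\quad(1-\Pi)[\psi+\gamma S(\psi)]=0 .
\]
By (\ref{gains}), this system converges in $C^1$, on bounded subsets of $H^1$ of the circle, to
\begin{equation}
\Pi\sin\psi=0,\qquad\psi=\Pi\psi .\label{finite}
\end{equation}

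The round profiles solve (\ref{finite}) exactly. For the others, put $\psi=A\cos n\theta+\xi$ with $\xi\in V$, and let $A\to\infty$ with $A\equiv\pi/4$ modulo $2\pi$. The stationary points of $\cos n\theta$ are the $\theta_j$, and their phase factors $e^{\pm i(A-\pi/4)}$ all equal $1$. Hence
\begin{equation}
\sqrt A\ \overline{h\,e^{i\psi}}\to\frac1{n\sqrt{2\pi}}\sum_{j}h(\theta_j)\,e^{i\xi(\theta_j)},\label{nodes}
\end{equation}
uniformly for $\xi$ and $h$ in bounded sets of trigonometric polynomials of bounded degree.

Apply (\ref{nodes}) to elements $h$ of $V$ and to their products. On the symmetric part of $V$, it shows that $\xi\mapsto\sqrt A\,\Pi\sin\psi$ converges in $C^1$ to a map whose zeros are given by the uncoupled equations $\sin\xi(\theta_j)=0$. Each admissible $\xi_k$ is such a zero. The derivative there is a positive multiple of the form $\sum_jh(\theta_j)^2$, which is positive definite on $V$.

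We can thus continue from the uncoupled limit, as is done for networks of bistable units~\cite{MacKay}. For large $A$ we get, for every profile, a symmetric solution $\psi^0$ of (\ref{finite}) with $|\psi^0-\Psi|<\nu/3$. By (\ref{nodes}) it satisfies
\begin{equation}
\overline{h^2\cos\psi^0}>0\quad\text{for all }0\ne h\in V .\label{pos}
\end{equation}
For a round profile, (\ref{pos}) holds for every $h\neq0$. We now fix $A$.

Symmetric polynomials of degree at most $n$ are even, so they lie in $V$. By (\ref{pos}), the derivative of (\ref{finite}) at $\psi^0$ is then invertible on symmetric functions. Continuation gives a symmetric solution $\psi$ of (\ref{ring}), with $\psi\to\psi^0$ as $\epsilon\to0$.

Let us turn to stability, now allowing perturbations without symmetry. The linearized ring map $-\gamma S'(\psi)$ has the same nonzero eigenvalues as the compact self-adjoint operator $-\gamma^{1/2}S'(\psi)\gamma^{1/2}$. Their position relative to $1$ is governed by the form
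\[
Q(h)=\overline{h\,\gamma^{-1}h}+\overline{S'(\psi)h^2}.
\]
Take $h=h_1+h_2$ with $h_1\in V$ and $\Pi h_2=0$. For small $\epsilon$, (\ref{gains}) and (\ref{pos}) give
\[
Q(h)\ge\frac{\|h_1\|^2}C-C\|h_1\|\|h_2\|+\Big(\frac1{CR}-C\Big)\|h_2\|^2 ,
\]
with $C$ independent of $\epsilon$. So $Q$ is positive on a subspace of codimension one, and at most one eigenvalue is $\ge1$.

If $\psi$ is not constant, differentiating (\ref{ring}) in $\theta$ shows that this eigenvalue is exactly $1$, with the odd eigenfunction $\psi'$. For a round profile, $Q$ is positive on the whole space and all eigenvalues are below $1$.

We now fix $\epsilon<\nu/3$, and with it $b$. We take it small enough for all of the above, and so that
\begin{equation}
\begin{gathered}
|\psi+\psi^2/4b^2-\Psi|<\nu/2,\\
\big|(1-u/d_0)^2-(1-2J_1(r)/r)^2\big|<\nu/2 .
\end{gathered}\label{close}
\end{equation}

At the corresponding fixed point, $\Phi'$ is compact and block triangular with respect to $({\rm Re}\,\zeta,{\rm Im}\,\zeta)$. One diagonal block is $T$. The other has the nonzero spectrum of $-\gamma S'(\psi)$. Here we use that reversing the product of two bounded operators preserves the nonzero spectrum, with algebraic multiplicities.

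Thus $1$ is an eigenvalue of $\Phi'$ of algebraic multiplicity $n_0$, where $n_0=2$ for a round profile and $n_0=3$ otherwise. The rest of the spectrum is real and below $1-2\omega$, for some $\omega\in(0,1/2)$. On symmetric functions $1-\Phi'$ is invertible.

Continuation therefore gives a symmetric solution of (\ref{fix}) for large $s$. By norm convergence~\cite{Kato}, the operator $\partial_yF_s-1$ at this solution has
\begin{equation}
\begin{gathered}
n_0\text{ eigenvalues in }|\lambda|<\omega/2,\\
\text{all other spectrum in }{\rm Re}\,\lambda<-\omega ,
\end{gathered}\label{spec}
\end{equation}
where eigenvalues are counted with algebraic multiplicity.

For this steady state, $\min_r\varphi-\varphi_0=s-\sigma$, which tends to $c^2=b^2+\psi+\psi^2/4b^2$. Also $I_{fb}/I_\infty=|E/d|^2\to(1-u/d_0)^2$ uniformly, and $v\to0$ uniformly for $r\ge3\epsilon$. With (\ref{close}), these limits give the three estimates of the theorem. Finally $\mu v_\infty\to0$, because $d_0>w$. We fix $s$ large.

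We next restore diffraction and diffusion. With $z=v-v_\infty$, Eq.~(\ref{v}) reads
\[
\partial_tz=(D\nabla^2-1)z+\mathcal N(z),\quad\mathcal N(z)=se^{-\mu|E|^2}-v_\infty .
\]
Because of the filter, $\mathcal N$ is smooth from $H^2$ into every $H^j$, jointly with $(s,\mu,d,a)$. Its derivative $\mathcal N'$ extends to a bounded operator from $L^2$ into $H^j$, continuous in the same variables. Since $\|\mathcal N'(0)\|=O(\mu v_\infty)$, the background is stable.

At $a=0$, the maps $\mathcal N$ and $F_s$ are the two compositions of $z\mapsto y$ and $y\mapsto z$. At $a=D=0$, the linearization $L=D\nabla^2-1+\mathcal N'$ about our steady state therefore satisfies (\ref{spec}) and is invertible on symmetric functions.

For $D\ge0$ and ${\rm Re}\,\lambda\ge-\omega$, let $Z_D=(\lambda+1-D\nabla^2)^{-1}$. Its Fourier symbol gives
\[
\|Z_D\|\le\frac1{|\lambda+1|},\quad\|Z_D-Z_0\|_{H^{j+2}\to H^j}\le\frac D{|\lambda+1|^2}.
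\]
Taking $\lambda=0$, we see that continuation applies to the equation $z=(1-D\nabla^2)^{-1}\mathcal N(z)$. Each symmetric steady state thus persists, with its estimates, for all small $|a|$, all small $D>0$ and all nearby $(s,\mu,d)$. This is the open set of the theorem.

The operators $Z_D\mathcal N'$ and $\mathcal N'Z_D$ are norm continuous on $H^2$ at $a=D=0$, uniformly in $\lambda$. Moreover
\[
(\lambda-L)^{-1}=Z_D+(1-Z_D\mathcal N')^{-1}Z_D\mathcal N'Z_D .
\]
So no spectrum enters the region ${\rm Re}\,\lambda\ge-\omega$, $|\lambda|\ge\omega/2$. The first term on the right is analytic in $\lambda$ and does not contribute to the spectral projector of the disc $|\lambda|<\omega/2$. That projector is then norm continuous and keeps its rank. Hence (\ref{spec}) persists.

We now show that the $n_0$ small eigenvalues are exactly zero. The translation modes $\partial_1z$ and $\partial_2z$ lie in $\ker L$. The rotation mode $\partial_\theta z$ does too, once we know that it belongs to $H^2$.

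To see this, note that $U=1-(1-D\nabla^2)^{-1}\mathcal N'$ is Fredholm, being norm close to its Fredholm limit at $a=D=0$. On a sufficiently large disc $\mathcal D$ we therefore have
\[
\|h\|_{H^2}\le C\|Uh\|_{H^2}+C\|h\|_{H^2(\mathcal D)} .
\]
Let $h$ be the change of $z$ under a rotation by a small angle $\vartheta$. Both states are steady, so $Uh=O(\|h\|_{H^2}^2)$, and $h\to0$ as $\vartheta\to0$. It follows that $\|h\|_{H^2}\le2C\|h\|_{H^2(\mathcal D)}=O(\vartheta)$. Thus $\partial_\theta z\in H^2$. The orbit of $z$ under rigid motions is then $C^1$ in $H^2$ and, by the steady equation, in every $H^j$.

A linear relation among these modes would make $z$ invariant under a one-parameter group of motions. Translations are excluded because $0\ne z\in L^2$. Rotations are excluded, for the profiles that are not round, because $\min_r\varphi$ is not constant. So there are $n_0$ independent modes, and they exhaust the small eigenvalues in (\ref{spec}).

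Zero is thus a semisimple eigenvalue, and $\ker L$ is the tangent space of the orbit. By Lyapunov--Schmidt reduction, all nearby steady states lie on a $C^1$ manifold of dimension $n_0$, which the orbit fills locally.

We can now apply the generalized principle of linearized stability~\cite{PSZ}. It concerns a parabolic equation whose equilibria near $z$ form a $C^1$ manifold with tangent space $\ker L$, where zero is a semisimple eigenvalue of $L$ and the rest of the spectrum has negative real part. It states that $z$ is Lyapunov stable and that nearby solutions converge exponentially to a point of the manifold.

We use it with base space $H^1$, domain $H^3$ and trace space $H^2$. For $D>0$, the operator $L$ is a bounded perturbation of $D\nabla^2-1$ and has the required maximal $L^2$ regularity. Since $\mathcal N'$ is smoothing, the spectrum in ${\rm Re}\,\lambda\ge-\omega$ is the same on $H^1$ as on $H^2$. This completes the proof of the theorem.

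Each of these solitons can be written in a finite time. Suppose $I_{fb}$ in (\ref{m1}) is replaced by an external beam carrying the intensity pattern of the desired soliton. The equation is then linear, and the $H^2$ distance to that soliton decays at least as fast as $e^{-t}$. Once the distance is small, the loop can be closed again.

The theorem also bears on the conditions for coexistence. At $a=0$, a perturbation of wavenumber $q$ of any uniform state grows at the rate $-1-Dq^2+\Gamma\,{\bf 1}_{q\le1}$, where $\Gamma$ is the loop gain of that state. A state that is stable at $q=0$ is then stable at every $q$. Since our open set contains points with $a=0$, round and triangular solitons can coexist with no modulational instability at all.

The aperture, on the other hand, is essential when $a=0$. Without it, (\ref{m1}) is a scalar reaction--diffusion equation. The zero mode $\partial_1\varphi$ of a soliton on a linearly stable background changes sign, so it is not the principal eigenfunction, and the soliton is unstable.

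Our result has limits. We give no numerical thresholds, and the errors in the large $s$ limit are controlled only as $1/\ln s$. The proof therefore needs a saturation phase far above the value $s=5$ of~\cite{BPRTK}. It also needs small $a$, whereas that experiment has $a\simeq21$. Our solitons are dark and are not the ones observed there. They differ by finite steps in phase but only slightly in relative intensity, so reading them calls for a phase-sensitive measurement ahead of the aperture. How many different solitons can coexist at experimental parameter values remains open.

In summary, we have proved that the LCLV interferometer model supports arbitrarily many different stable solitons at one set of parameters, with any prescribed finite list of polygonal symmetries. All fit in one resolution cell, so the equations place no bound on the information held by a single soliton pixel. The mechanism is the locking of an interferometric phase at its stationary points behind a finite aperture, and it may be worth seeking in other filtered feedback systems.

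\begin{thebibliography}{99}

\bibitem{Reviews} E. Knobloch, Annu. Rev. Condens. Matter Phys. {\bf 6}, 325 (2015); J.J. Bramburger, D.J. Hill and D.J.B. Lloyd, {\it Localized patterns}, SIAM Rev. {\bf 68} (2026).

\bibitem{Pixels} M. Tlidi, P. Mandel and R. Lefever, Phys. Rev. Lett. {\bf 73}, 640 (1994); W.J. Firth and A.J. Scroggie, Phys. Rev. Lett. {\bf 76}, 1623 (1996); S. Barland et al., Nature {\bf 419}, 699 (2002).

\bibitem{BPRTK} U. Bortolozzo, L. Pastur, P.L. Ramazza, M. Tlidi and G. Kozyreff, Phys. Rev. Lett. {\bf 93}, 253901 (2004); arXiv:nlin/0407036.

\bibitem{Singular} P.L. Ramazza, U. Bortolozzo and L. Pastur, J. Opt. A {\bf 6}, S266 (2004).

\bibitem{Ayoub} M. Ayoub, F. Papoff, G.L. Oppo and C. Denz, Eur. Phys. J. D {\bf 59}, 133 (2010).

\bibitem{Ikeda} K. Ikeda, Opt. Commun. {\bf 30}, 257 (1979).

\bibitem{Super} T. Hansson and S. Wabnitz, J. Opt. Soc. Am. B {\bf 32}, 1259 (2015); M. Anderson et al., Phys. Rev. X {\bf 7}, 031031 (2017).

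\bibitem{Clusters} J.M. McSloy, W.J. Firth, G.K. Harkness and G.L. Oppo, Phys. Rev. E {\bf 66}, 046606 (2002); D.J.B. Lloyd, B. Sandstede, D. Avitabile and A.R. Champneys, SIAM J. Appl. Dyn. Syst. {\bf 7}, 1049 (2008).

\bibitem{Hill} D.J. Hill, J.J. Bramburger and D.J.B. Lloyd, Nonlinearity {\bf 36}, 2567 (2023).

\bibitem{CAP} M. Cadiot, J.-P. Lessard and J.-C. Nave, J. Differential Equations {\bf 414}, 555 (2025); D. Blanco and M. Cadiot, SIAM J. Appl. Dyn. Syst. {\bf 25}, 1759 (2026).

\bibitem{Cadiot} M. Cadiot, arXiv:2505.03091 (2025).

\bibitem{Xie} K. Xie, J. Wu and X. Xie, arXiv:2612.04282 (2026).

\bibitem{Neubecker} R. Neubecker, G.L. Oppo, B. Thuering and T. Tschudi, Phys. Rev. A {\bf 52}, 791 (1995).

\bibitem{Amari} S. Amari, Biol. Cybern. {\bf 27}, 77 (1977). For planar rings see M.R. Owen, C.R. Laing and S. Coombes, New J. Phys. {\bf 9}, 378 (2007).

\bibitem{Stein} E.M. Stein, {\it Harmonic Analysis} (Princeton University Press, 1993), Chap. VIII.

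\bibitem{MacKay} R.S. MacKay and J.-A. Sepulchre, Physica D {\bf 82}, 243 (1995).

\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1976), Chap. IV, Sec. 3.

\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, J. Differential Equations {\bf 246}, 3902 (2009), Theorem 2.1.

\end{thebibliography}
\end{document}
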